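# A short proof that layer heat potentials depend analytically on their support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalla Riva and Luzzini proved that the boundary integral operators of the heat equation, acting between the optimal parabolic Hölder spaces, are $C^\infty$ functions of a $C^{1,\alpha}$ parametrization of the boundary. We give a short, self-contained proof by estimating the heat kernel for complex parametrizations. It uses no boundary value problem, no jump relation and no previously known estimate for a potential. It also shows that the dependence is real analytic.

## 1. The result

Let $n\ge2$, $0<\alpha<1$ and $0<T<\infty$. Let $\Omega\subset\mathbb R^n$ be a bounded open set of class $C^{1,\alpha}$ such that $\Omega$ and $\mathbb R^n\setminus\overline\Omega$ are connected. Then $\Gamma=\partial\Omega$ is a compact connected $C^{1,\alpha}$ hypersurface. Conversely, every such hypersurface bounds such a set, by the Jordan–Brouwer theorem. We write $\nu$ for the outer unit normal, $\Pi=I-\nu\nu^\top$ for the tangential projection and $\nabla_\Gamma$ for the tangential gradient. The norms of $C(\Gamma)$ and $C^{0,\alpha}(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\alpha$.

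We use three Banach spaces of continuous functions $f$ on $[0,T]\times\Gamma$ that vanish at $t=0$. With $f(t)=f(t,\cdot)$, their norms are
$$
\|f\|_X=\sup_t\|f(t)\|_\alpha+\sup_{t\ne t'}\frac{\|f(t)-f(t')\|}{|t-t'|^{\alpha/2}},\qquad
\|f\|_Y=\sup_{t\ne t'}\frac{\|f(t)-f(t')\|}{|t-t'|^{(1+\alpha)/2}},
$$
$$
\|f\|_{X^1}=\|f\|_Y+\|\nabla_\Gamma f\|_{X^n}.
$$
Up to equivalent norms, $X=C_0^{\frac\alpha2;\alpha}([0,T]\times\Gamma)$ and $X^1=C_0^{\frac{1+\alpha}2;1+\alpha}([0,T]\times\Gamma)$ are the spaces of [1]. We extend all these functions by zero to $t<0$, which does not change the norms.

Let $\operatorname{Emb}$ be the open set of injective maps $\phi\in C^{1,\alpha}(\Gamma;\mathbb R^n)$ whose differential is everywhere injective. Let $\nu_\phi$ be the outer unit normal of $\phi(\Gamma)$. Put
$$
S(s,z)=(4\pi s)^{-n/2}e^{-z\cdot z/(4s)}\qquad(s>0,\ z\in\mathbb C^n).
$$
The dot product is always bilinear, so $S$ is entire in $z$, and $\partial_sS=\Delta S$. For $\phi\in\operatorname{Emb}$ and a density $\mu$, set $m(\tau,y)=\mu(\tau,\phi^{-1}(y))$ and
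$$
\begin{aligned}
V_\phi\mu(t,x)&=\int_0^t\!\int_{\phi(\Gamma)}S(t-\tau,\phi(x)-y)\,m(\tau,y)\,d\sigma_y\,d\tau,\\
V_{l,\phi}\mu(t,x)&=\int_0^t\!\int_{\phi(\Gamma)}\partial_lS(t-\tau,\phi(x)-y)\,m(\tau,y)\,d\sigma_y\,d\tau\qquad(1\le l\le n),\\
W_{*,\phi}\mu(t,x)&=\int_0^t\!\int_{\phi(\Gamma)}\nabla S(t-\tau,\phi(x)-y)\cdot\nu_\phi(\phi(x))\,m(\tau,y)\,d\sigma_y\,d\tau,\\
W_\phi\mu(t,x)&=-\int_0^t\!\int_{\phi(\Gamma)}\nabla S(t-\tau,\phi(x)-y)\cdot\nu_\phi(y)\,m(\tau,y)\,d\sigma_y\,d\tau.
\end{aligned}
$$
The integrals are iterated in the order written. The proof shows that the outer integrals converge absolutely.

**Theorem.** *The maps that take $\phi\in\operatorname{Emb}$ to*
$$
V_\phi\in\mathcal L(X,X^1),\qquad V_{l,\phi}\in\mathcal L(X,X),\qquad W_{*,\phi}\in\mathcal L(X,X),\qquad W_\phi\in\mathcal L(X^1,X^1)
$$
*are real analytic, and in particular of class $C^\infty$. More precisely, every $\phi_0\in\operatorname{Emb}$ is the centre of a ball in $C^{1,\alpha}(\Gamma;\mathbb C^n)$ to which they extend as bounded holomorphic maps, the function spaces being complexified.*

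### Previous results

The $C^\infty$ statement is the main theorem of Dalla Riva and Luzzini [1, Theorem 5.4]. To my knowledge it is the best result on these four maps, and theirs is the only proof. Later work, up to the 2026 paper [2], relies on it.

Their proof adapts the elliptic method of Lanza de Cristoforis and Rossi [3]. It extends $\phi$ to a collar, characterizes the potentials by a transmission problem, and inverts the pulled-back problem using a quotient space. This needs:

- the jump relations and Schauder estimates for layer potentials;
- parabolic existence theory in $C^{1,\alpha}$ domains, and an energy argument for uniqueness;
- a volume potential theorem proved for the purpose in [4];
- the smoothness of superposition operators in Hölder spaces.

The authors remark that the loss of analyticity seems unavoidable, because the heat kernel is not analytic in time.

Analyticity is known for elliptic layer potentials [3, 5, 6]. Holomorphic dependence on deformation parameters is known for variational solutions of parabolic problems [7].

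### What is new

The proof below uses none of the ingredients just listed, and it improves $C^\infty$ to real analytic under the same hypotheses. The lack of analyticity in time does no harm, because only the space variable of $S$ is perturbed.

We compare a surface integral with an integral over the tangent plane (§3). This bounds four model operators uniformly for complex $\phi$, which makes them holomorphic (§4). An integration by parts (§5) then lets us express everything through these operators (§6).

Complexifying the parametrization is the method of shape holomorphy [5, 6]. Freezing on the tangent plane is classical. The integration by parts goes back to Günter and Maue, and a formula of this type for the heat equation is due to Lanza de Cristoforis and Luzzini [8]. We prove the versions that we need.

Beyond calculus on hypersurfaces and elementary complex analysis, we use one textbook fact [9, §8]: *a continuous map from an open subset of a complex Banach space to a complex Banach space that is holomorphic on every complex line is holomorphic, that is, locally the sum of a power series.*

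## 2. Complex parametrizations

It suffices to treat $\phi_0=\mathrm{id}$ for an arbitrary $\Gamma$. Indeed, $\phi_0$ is a $C^{1,\alpha}$ diffeomorphism onto the hypersurface $\phi_0(\Gamma)$. Composition with it is a linear isomorphism between the corresponding spaces $C^{1,\alpha}$, $X$ and $X^1$. Moreover $V_{\psi\circ\phi_0}(\mu\circ\phi_0)=(V_\psi\mu)\circ\phi_0$, and likewise for the other operators.

From now on functions are complex valued. For $\phi\in C^{1,\alpha}(\Gamma;\mathbb C^n)$ near $\mathrm{id}$, let $A(x)$ be the $n\times n$ matrix that equals $d\phi(x)$ on $T_x\Gamma$ and fixes $\nu(x)$. Put
$$
N=(\det A)A^{-\top}\nu,\qquad J=(N\cdot N)^{1/2}.
$$
The entries of $A$ are continuous affine functions of $\phi$ with values in the Banach algebra $C^{0,\alpha}(\Gamma)$, and $A=I$ when $\phi=\mathrm{id}$. Using the power series for the inverse and the square root, we can fix an open ball $B$ centred at $\mathrm{id}$ such that:

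- $A$, $A^{-1}$, $N$, $J$ and $J^{-1}$ are bounded holomorphic functions of $\phi\in B$, with entries in $C^{0,\alpha}(\Gamma)$;
- $\phi-\mathrm{id}$ has Lipschitz constant at most $1/10$ for every $\phi\in B$.

All constants below are uniform in $\phi\in B$, in the points of $\Gamma$, and in $s>0$.

For real $\phi\in B$, the change of variables formula gives
$$
d\sigma_{\phi(y)}=J(y)\,d\sigma_y,\qquad \nu_\phi\circ\phi=N/J. \tag{1}
$$
Only the orientation needs a comment. Since $\Gamma$ is connected, $N/J=\pm\nu_\phi\circ\phi$ with one sign on all of $\Gamma$. So $\int_\Gamma\phi\cdot N\,d\sigma$ is $\pm n$ times the volume enclosed by $\phi(\Gamma)$. This integral is continuous in $\phi$, never zero, and positive at $\mathrm{id}$. Hence the sign is $+$.

We use the usual graph coordinates. There is $r>0$ such that, for each $x\in\Gamma$, a piece $\Gamma_x$ of $\Gamma$ containing $\{y\in\Gamma:|x-y|<r\}$ is parametrized by
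$$
y=x+u+\eta(u)\nu(x),\qquad u\in T_x\Gamma,\quad |u|<r,
$$
where $|\eta(u)|\le|u|/10$ and $|\nabla\eta(u)|\le C|u|^\alpha$. In these coordinates
$$
\phi(x)-\phi(y)=-A(x)u+O(|u|^{1+\alpha}),\qquad d\sigma_y=(1+O(|u|^\alpha))\,du. \tag{2}
$$
We have $N(x)\cdot A(x)u=0$. Applying (2) with $x$ and $y$ interchanged therefore gives
$$
|N(y)\cdot(\phi(x)-\phi(y))|\le C|x-y|^{1+\alpha}\qquad(x,y\in\Gamma), \tag{3}
$$
the case $|x-y|\ge r$ being trivial.

## 3. Estimates at a fixed time

Suppose that $a\in\mathbb R^n$, $z\in\mathbb C^n$ and $|z-a|\le|a|/3$. Then $|z|\le 4|a|/3$ and
$$
\operatorname{Re}(z\cdot z)=|\operatorname{Re}z|^2-|\operatorname{Im}z|^2\ge|a|^2/3.
$$
Each derivative $\partial_z^\beta S$ equals $s^{-|\beta|/2}S$ times a polynomial in $z/\sqrt s$. Hence
$$
|\partial_z^\beta S(s,z)|\le C_\beta\, s^{-(n+|\beta|)/2}e^{-|a|^2/(16s)}\qquad\text{if }|z-a|\le|a|/3. \tag{4}
$$
In particular, (4) holds for $z=\phi(x)-\phi(y)$ and $a=x-y$.

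Let $M$ be $\Gamma$ or a hyperplane. Its area in any ball of radius $\rho$ is at most $C\rho^{n-1}$. Summing over the shells $j\sqrt s\le|x-y|<(j+1)\sqrt s$ gives
$$
\int_M|x-y|^b\,e^{-|x-y|^2/(16s)}\,d\sigma_y\le C_b\,s^{(n-1+b)/2}\qquad(b\ge0). \tag{5}
$$

**Lemma 1.** *Let $K=\partial_z^\beta S$, $k=|\beta|$ and $K_sf(x)=\int_\Gamma K(s,\phi(x)-\phi(y))f(y)\,d\sigma_y$. Then $\|K_sf\|\le Cs^{-(k+1)/2}\|f\|$, and*
$$
\Big|K_sf(x)-f(x)\int_{T_x\Gamma}K(s,-A(x)u)\,du\Big|\le Cs^{(\alpha-k-1)/2}\|f\|_\alpha. \tag{6}
$$

*Proof.* The first bound follows from (4) and (5).

For (6), let $\|f\|_\alpha\le1$. On $\Gamma_x$ we have $f(y)\,d\sigma_y=(f(x)+O(|u|^\alpha))\,du$. Both $\phi(x)-\phi(y)$ and $-A(x)u$ lie in the convex set $\{z:|z+u|\le|u|/3\}$, on which (4) holds with $a=-u$. By (2) they differ by $O(|u|^{1+\alpha})$. By the mean value inequality, the two integrands in (6) thus differ, for $|u|<r$, by at most
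$$
C\big(|u|^\alpha+s^{-1/2}|u|^{1+\alpha}\big)\,s^{-(n+k)/2}e^{-|u|^2/(16s)}.
$$
By (5), the integral of this is at most $Cs^{(\alpha-k-1)/2}$. The integrals over $\Gamma\setminus\Gamma_x$ and over $\{|u|\ge r\}$ satisfy the same bound. To see this, use (4), insert the factor $(|x-y|/r)^\alpha\ge1$ or $(|u|/r)^\alpha\ge1$, and apply (5). ∎

For $f\in C(\Gamma)$, with $z=\phi(x)-\phi(y)$, define
$$
\begin{gathered}
v_sf(x)=\int_\Gamma S(s,z)f(y)\,d\sigma_y,\qquad g_sf(x)=\int_\Gamma\nabla S(s,z)f(y)\,d\sigma_y,\\
w_sf(x)=-\int_\Gamma\nabla S(s,z)\cdot N(y)f(y)\,d\sigma_y.
\end{gathered}
$$
A prime will mean that the kernel is differentiated in $s$.

**Lemma 2.** *For all $s>0$,*
$$
\|v_sf\|+s\|v_s'f\|+s^{3/2}\|\nabla_\Gamma v_s'f\|\le Cs^{-1/2}\|f\|, \tag{7}
$$
$$
\|w_sf\|\le Cs^{\alpha/2-1}\|f\|, \tag{8}
$$
$$
\|g_sf\|+s\|g_s'f\|+s^{1/2}\|\nabla_\Gamma g_sf\|\le Cs^{\alpha/2-1}\|f\|_\alpha. \tag{9}
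$$

*Proof.* Since $\partial_sS=\Delta S$, (7) is the first bound of Lemma 1 with $k=0,2,3$. Since $\nabla S=-zS/(2s)$, (8) follows from (3), (4) and (5).

For (9), apply (6) with $k=1,3,2$, extended by linearity in $K$. In each case the integral over $T_x\Gamma$ vanishes. For $g_s$ and $g_s'$, this is because the kernels $\partial_lS$ and $\Delta\partial_lS$ are odd. The derivative of $g_sf$ at $x$ along a unit vector $e\in T_x\Gamma$ has kernels $K=(A(x)e)\cdot\nabla\partial_lS$. Here $K(s,-A(x)u)$ is the derivative along $e$ of the rapidly decreasing function $u\mapsto-\partial_lS(s,-A(x)u)$, so its integral is again zero. ∎

## 4. Four holomorphic operators

For $\phi\in B$ define
$$
\begin{aligned}
\mathcal Vf(t)&=\int_0^\infty v_s[f(t-s)]\,ds,&\qquad \mathcal Gf(t)&=\int_0^\infty g_s[f(t-s)]\,ds,\\
\mathcal Wf(t)&=\int_0^\infty w_s[f(t-s)]\,ds,&\qquad \mathcal Qf(t)&=\int_0^\infty v_s'[f(t-s)-f(t)]\,ds.
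\end{aligned}
$$
We write $\mathcal G_1,\dots,\mathcal G_n$ for the components of $\mathcal G$. Formally, $\mathcal Q=\partial_t\mathcal V$.

**Proposition 3.** *The operators*
$$
\mathcal V\in\mathcal L(X,Y),\qquad\mathcal G_l\in\mathcal L(X,X),\qquad\mathcal W\in\mathcal L(Y,Y),\qquad\mathcal Q\in\mathcal L(Y,X)
$$
*are bounded holomorphic functions of $\phi\in B$.*

*Proof.* Let $f$ have norm at most $1$ in the relevant space. By Lemma 2, the four integrals converge absolutely in $C(\Gamma)$, with integrable majorants independent of $\phi$. Indeed, the first three integrands vanish for $s>T$, and the fourth is bounded by $Cs^{-3/2}\min(s,T)^{(1+\alpha)/2}$. All four integrals vanish at $t=0$. It remains to bound their increments and to prove holomorphy.

*Increments in space.* These are needed only for $\mathcal G$ and $\mathcal Q$. By (9) and (7), both integrands are bounded by $Cs^{\alpha/2-1}$, and their tangential gradients by $Cs^{(\alpha-3)/2}$. Intrinsic and Euclidean distances on $\Gamma$ are comparable. So the increment between two points at distance $\delta$ is at most
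$$
C\int_0^\infty s^{\alpha/2-1}\min(1,\delta/\sqrt s)\,ds\le C\delta^\alpha.
$$

*Increments in time.* Let $0\le t<t+h\le T$. By (8) and (7),
$$
\|\mathcal Wf(t+h)-\mathcal Wf(t)\|\le Ch^{(1+\alpha)/2}\int_0^Ts^{\alpha/2-1}\,ds\le Ch^{(1+\alpha)/2},
$$
$$
\|\mathcal Qf(t+h)-\mathcal Qf(t)\|\le C\int_0^\infty s^{-3/2}\min(s,h)^{(1+\alpha)/2}\,ds\le Ch^{\alpha/2}.
$$
For $\mathcal G$ we move the increment to the kernel:
$$
\mathcal Gf(t+h)-\mathcal Gf(t)=\int_0^hg_s[f(t+h-s)]\,ds+\int_0^\infty(g_{s+h}-g_s)[f(t-s)]\,ds. \tag{10}
$$
By (9), this has norm at most
$$
C\int_0^\infty s^{\alpha/2-1}\min(1,h/s)\,ds\le Ch^{\alpha/2}.
$$
Formula (10) also holds for $\mathcal V$, with $v$ in place of $g$. There we may subtract $f(t)$ inside both brackets, because by (7)
$$
\int_0^hv_s\,ds+\int_0^\infty(v_{s+h}-v_s)\,ds=\lim_{R\to\infty}\int_R^{R+h}v_s\,ds=0.
$$
Using (7) again, we obtain
$$
\|\mathcal Vf(t+h)-\mathcal Vf(t)\|\le Ch^{\alpha/2}\int_0^hs^{-1/2}\,ds+C\int_0^\infty s^{(\alpha-1)/2}\min(1,h/s)\,ds\le Ch^{(1+\alpha)/2}.
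$$
Thus all four operators are bounded, uniformly in $\phi\in B$.

*Holomorphy.* Let $L_\phi$ be one of the operators. For fixed $f,t,x$, the function $\zeta\mapsto(L_{\phi+\zeta\psi}f)(t,x)$ is holomorphic wherever $\phi+\zeta\psi\in B$, since it is a dominated integral of holomorphic functions.

Up to equivalence, the norms of $X$ and $Y$ are suprema of $|\ell(\cdot)|$ over families of point values and Hölder quotients $\ell$. The scalar functions $\zeta\mapsto\ell(L_{\phi+\zeta\psi}f)$, with $f$ in the unit ball, are holomorphic and uniformly bounded. Cauchy's estimate for these functions shows that $\phi\mapsto L_\phi$ is locally Lipschitz in operator norm.

Consequently the Cauchy integral of $\zeta\mapsto L_{\phi+\zeta\psi}$ over a small circle exists in operator norm. It equals $L_{\phi+\zeta\psi}$ inside the circle, as one sees by applying both to $f$ and evaluating at $(t,x)$. So $\phi\mapsto L_\phi$ is continuous and holomorphic on complex lines, and hence holomorphic. ∎

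## 5. The gradient of the double layer

We need the next identity only on a real surface, so in this section $\phi=\mathrm{id}$. Let $M_{ij}=\nu_i\partial_j-\nu_j\partial_i$. These derivatives are tangential:
$$
M_{ij}f=\nu_i(\nabla_\Gamma f)_j-\nu_j(\nabla_\Gamma f)_i.
$$
Every $f\in C^1(\Gamma)$ extends to a $C^1$ function on $\mathbb R^n$, by graph coordinates and a partition of unity. Also $\int_\Gamma M_{ij}f\,d\sigma=0$. For smooth functions on $\mathbb R^n$ this is the divergence theorem, and the general case follows by mollifying an extension.

**Lemma 4.** *Let $\phi=\mathrm{id}$ and $m\in X^1$. Then $\mathcal Wm(t)\in C^1(\Gamma)$ for each $t$, and $\nabla_\Gamma\mathcal Wm=\Pi Z$, where*
$$
Z_i=\sum_j\mathcal G_j[M_{ij}m]-\mathcal Q[\nu_im].
$$

*Proof.* Now $v_sf(x)=\int_\Gamma S(s,x-y)f(y)\,d\sigma_y$ is defined and smooth for all $x\in\mathbb R^n$. On $\Gamma$ we have $g_sf=\nabla v_sf$ and $w_sf=-\operatorname{div}v_s[\nu f]$. For $f\in C^1(\Gamma)$, the integral of $M_{ij}\big(S(s,x-\cdot)f\big)$ over $\Gamma$ vanishes, that is,
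$$
v_s[M_{ij}f]=\partial_jv_s[\nu_if]-\partial_iv_s[\nu_jf].
$$
Apply $\partial_j$, sum over $j$ and use the heat equation:
$$
-\partial_i\operatorname{div}v_s[\nu f]=\sum_j\partial_jv_s[M_{ij}f]-v_s'[\nu_if]. \tag{11}
$$

Fix $t$. For $\varepsilon>0$, let $U_\varepsilon=-\int_\varepsilon^\infty\operatorname{div}v_s[\nu m(t-s)]\,ds$, a smooth function on $\mathbb R^n$. Let $Z_\varepsilon$ be $Z(t)$ with its $s$-integrals restricted to $s>\varepsilon$. Since the integrals in §4 converge absolutely, $U_\varepsilon\to\mathcal Wm(t)$ and $Z_\varepsilon\to Z(t)$ uniformly on $\Gamma$ as $\varepsilon\to0$. Integrate (11) over $s>\varepsilon$ with $f=m(t-s)$. As $\int_\varepsilon^\infty v_s'\,ds=-v_\varepsilon$, we get
$$
\nabla U_\varepsilon=Z_\varepsilon+v_\varepsilon[\nu m(t)]\qquad\text{on }\Gamma.
$$
To handle the last term, let $F\in C^1(\mathbb R^n)$ extend $m(t)$, and put $E_\varepsilon F(x)=\int_\Omega S(\varepsilon,x-y)F(y)\,dy$. The divergence theorem gives $v_\varepsilon[\nu F]=E_\varepsilon\nabla F-\nabla E_\varepsilon F$. Therefore
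$$
\nabla(U_\varepsilon+E_\varepsilon F)=Z_\varepsilon+E_\varepsilon\nabla F\qquad\text{on }\Gamma. \tag{12}
$$
For $x\in\Gamma$, the indicator of $(\Omega-x)/\sqrt\varepsilon$ tends almost everywhere to that of a half-space. Substituting $y=x+\sqrt\varepsilon\,y'$ thus shows that $E_\varepsilon F\to\frac12F$ and $E_\varepsilon\nabla F\to\frac12\nabla F$ on $\Gamma$, pointwise and boundedly.

Integrate (12) along any $C^1$ curve $\gamma$ in $\Gamma$ from $x_0$ to $x_1$, and let $\varepsilon\to0$. The terms with $F$ cancel, leaving
$$
\mathcal Wm(t,x_1)-\mathcal Wm(t,x_0)=\int_\gamma Z(t,x)\cdot dx.
$$
Since $Z(t)$ is continuous, the lemma follows. ∎

## 6. Proof of the Theorem

Let $\phi\in B$ be real. By (1),
$$
V_\phi\mu=\mathcal V[J\mu],\qquad V_{l,\phi}\mu=\mathcal G_l[J\mu],\qquad W_{*,\phi}\mu=J^{-1}N\cdot\mathcal G[J\mu],\qquad W_\phi\mu=\mathcal W\mu. \tag{13}
$$
The chain rule gives $\nabla_\Gamma v_sf=\Pi A^\top g_sf$. For $\mu\in X$, (9) allows us to differentiate under the integral sign, so
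$$
\nabla_\Gamma V_\phi\mu=\Pi A^\top\mathcal G[J\mu]. \tag{14}
$$

For $\mu\in X^1$, put $m=\mu\circ\phi^{-1}$ and $p=A^{-\top}\nabla_\Gamma\mu$. For every tangent vector $e$ of $\Gamma$ we have $p\cdot Ae=\nabla_\Gamma\mu\cdot e$. So $p$ differs from $(\nabla_{\phi(\Gamma)}m)\circ\phi$ by a multiple of $N$. Hence the derivatives $M_{ij}$ of the surface $\phi(\Gamma)$ satisfy $J\,(M_{ij}m)\circ\phi=N_ip_j-N_jp_i$. Apply Lemma 4 on $\phi(\Gamma)$ and pull back by (1):
$$
\nabla_\Gamma W_\phi\mu=\Pi A^\top\Big(\sum_j\mathcal G_j[\,p_jN-N_jp\,]-\mathcal Q[\mu N]\Big). \tag{15}
$$

The right-hand sides of (13)–(15) make sense for all $\phi\in B$. They are built from the fixed operator $\nabla_\Gamma:X^1\to X^n$, the operators of Proposition 3, and multiplications by entries of $\Pi$, $A^{\pm1}$, $N$ and $J^{\pm1}$. Multiplication is a bounded bilinear map $C^{0,\alpha}(\Gamma)\times X\to X$ and $C^{0,\alpha}(\Gamma)\times Y\to Y$. These formulas therefore give bounded holomorphic extensions to $B$ of
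$$
V_{l,\phi},\ W_{*,\phi}\in\mathcal L(X,X),
$$
$$
(V_\phi,\nabla_\Gamma V_\phi)\in\mathcal L(X,Y\times X^n),\qquad(W_\phi,\nabla_\Gamma W_\phi)\in\mathcal L(X^1,Y\times X^n).
$$

The map $f\mapsto(f,\nabla_\Gamma f)$ identifies $X^1$ with a closed subspace of $Y\times X^n$. For real $\phi$, the last two operators thus lie in the closed subspaces $\mathcal L(X,X^1)$ and $\mathcal L(X^1,X^1)$. The same holds for all $\phi\in B$. Indeed, a continuous linear functional that annihilates the subspace gives a holomorphic function on $B$ that vanishes at all real points, and hence vanishes identically.

So all four maps extend as bounded holomorphic maps from $B$ into the stated spaces. Restricting to real parametrizations and real densities, they are real analytic, and in particular $C^\infty$. ∎

## References

1. M. Dalla Riva and P. Luzzini, *Dependence of the layer heat potentials upon support perturbations*, Differential Integral Equations 36 (2023), 971–1003. Numbering follows arXiv:2303.17174.
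2. L. Di Persio and R. Molinarolo, *Shape analysis in Schauder spaces of the energy of heat problems in perturbed annular domains*, arXiv:2607.00803 (2026).
3. M. Lanza de Cristoforis and L. Rossi, *Real analytic dependence of simple and double layer potentials upon perturbation of the support and of the density*, J. Integral Equations Appl. 16 (2004), 137–174.
4. P. Luzzini, *A mapping property of the heat volume potential*, arXiv:2108.10820.
5. F. Henríquez and C. Schwab, *Shape holomorphy of the Calderón projector for the Laplacian in $\mathbb R^2$*, Integral Equations Operator Theory 93 (2021), article 43.
6. J. Dölz and F. Henríquez, *Parametric shape holomorphy of boundary integral operators with applications*, SIAM J. Math. Anal. 56 (2024), 6731–6767.
7. J. E. Castrillón-Candás and J. Xu, *A stochastic collocation approach for parabolic PDEs with random domain deformations*, arXiv:1408.6818.
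8. M. Lanza de Cristoforis and P. Luzzini, *Tangential derivatives and higher-order regularizing properties of the double layer heat potential*, Analysis (Berlin) 38 (2018), 167–193.
9. J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland Mathematics Studies 120, 1986.
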